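\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\oW}{\overline{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}

\title{An elementary proof of the fusion product formulas\\ in permutation orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
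\maketitle

\begin{abstract}
Let $V$ be a vertex operator algebra and let $\sigma$ permute the factors of
$V^{\otimes k}$. Dong, Li, Xu and Yu computed the fusion products of untwisted with
$\sigma$-twisted $V^{\otimes k}$-modules. We give a short algebraic proof of their three
theorems. It does not use fixed-point subalgebras, tensor categories, convergence of
products of intertwining operators, or the factorization theorem for conformal blocks.
\end{abstract}

\section{Introduction}

The subject of this paper is the fusion of untwisted with twisted modules in a permutation
orbifold. If $V$ is a vertex operator algebra, each $\sigma\in S_k$ is an automorphism of
$V^{\otimes k}$. The corresponding twisted sectors were studied for particular algebras in
\cite{BHS} and for conformal nets in \cite{KLX}. For arbitrary $V$ and $\sigma=(12\cdots k)$,
Barron, Dong and Mason \cite{BDM} showed that the $\sigma$-twisted $V^{\otimes k}$-modules are
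obtained from the $V$-modules by an explicit functor $T_\sigma$. Their fusion products with
untwisted modules were found by Dong, Li, Xu and Yu \cite{DLXY}. Products of two twisted
modules are treated in \cite{G1,DXY}.

In this paper we give a new proof of the three main results of \cite{DLXY}. The first one
requires no hypothesis on $V$.

\begin{TA}
Let $V$ be a vertex operator algebra and $\sigma=(12\cdots k)$. If two $V$-modules $M,N$ have
a tensor product $M\boxtimes N$, then so do $M\otimes V^{\otimes(k-1)}$ and $T_\sigma(N)$, and
\[
(M\otimes V^{\otimes(k-1)})\boxtimes T_\sigma(N)\simeq T_\sigma(M\boxtimes N).
\]
\end{TA}

For a weak twisted module $W$ and an automorphism $\mu$, let $W^\mu$ be the space $W$ with the
vertex operators $Y_W(\mu a,z)$. If $\mu\sigma\mu^{-1}=(12\cdots k)$, we put
$T_\sigma(N)=T_{(12\cdots k)}(N)^\mu$.

\begin{TB}
Suppose that $V$ is regular and of CFT type. For every $k$-cycle $\sigma$ and all $V$-modules
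$M_1,\dots,M_k,N$,
\[
(M_1\otimes\cdots\otimes M_k)\boxtimes T_\sigma(N)\simeq
T_\sigma(M_1\boxtimes\cdots\boxtimes M_k\boxtimes N).
\]
\end{TB}

Given any $\sigma\in S_k$, choose $\mu\in S_k$ so that
$\mu\sigma\mu^{-1}=\sigma_\kappa=\sigma_1\cdots\sigma_s$, where the cycles $\sigma_i$ rotate
consecutive intervals of lengths $\kappa=(k_1,\dots,k_s)$. Put
\[
T_{\sigma_\kappa}(N_1,\dots,N_s)=T_{\sigma_1}(N_1)\otimes\cdots\otimes T_{\sigma_s}(N_s),\qquad
T_\sigma(N_1,\dots,N_s)=T_{\sigma_\kappa}(N_1,\dots,N_s)^\mu .
\]

\begin{TC}
Suppose that $V$ is regular and of CFT type. Let $M_1,\dots,M_k,N_1,\dots,N_s$ be $V$-modules,
and let $M^{[i]}$ be the $\boxtimes$-product of the $M_j$ with $j$ in the $i$-th interval. Then
\begin{align*}
(M_1\otimes\cdots\otimes M_k)\boxtimes T_{\sigma_\kappa}(N_1,\dots,N_s)
&\simeq T_{\sigma_\kappa}(M^{[1]}\boxtimes N_1,\dots,M^{[s]}\boxtimes N_s),\\
(M_1\otimes\cdots\otimes M_k)^\mu\boxtimes T_{\sigma}(N_1,\dots,N_s)
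&\simeq T_{\sigma}(M^{[1]}\boxtimes N_1,\dots,M^{[s]}\boxtimes N_s).
\end{align*}
\end{TC}

In \cite{DLXY}, where $V$ is also assumed self-dual, Theorems B and C are deduced from
Theorem A and the associativity of $\boxtimes$ for twisted modules. That associativity rests on
the regularity of fixed-point subalgebras \cite{CM}, the modularity of their module categories
\cite{H3}, and the theory of algebras in such categories \cite{KO,CKM}. A second proof, without
self-duality, is contained in Gui's work \cite{G1}. He identifies permutation-twisted conformal
blocks with untwisted blocks on a branched covering, using his theory of propagation \cite{G2},
and then applies the factorization theorem of \cite{DGT}. For cyclic permutations, fusion rules
of this kind have also been derived from a twisted Verlinde formula \cite{JS}.

Our proof uses none of these results. It is based on one weak module $\cH(N,W)$, whose
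homomorphisms from a module $X$ are the intertwining operators of type $\binom{W}{X\ N}$. Its
module axioms follow from making substitutions in a single Laurent polynomial. We use this
module twice.

First, $\cH(T_\sigma(N),T_\sigma(W))$ can be described directly in terms of $N$ and $W$. The
description shows that a twisted intertwining operator for $M_1\otimes\cdots\otimes M_k$ is an
untwisted conformal block with $M_1,\dots,M_k$ placed at the $k$-th roots of unity. Theorem A
follows at once.

Second, we count these blocks by letting the $k$ points collide at $1$ along a formal parameter
$q$. Over $\C((q))$, a block becomes a block with one point fewer and with values in
$\cH(N,W)$. An induction then gives Theorem B. No differential equation has to be solved.
Apart from standard formal calculus, we quote only the four general facts stated at the end of
Section 2.

Several ingredients come from earlier work. The module $\cH(N,W)$ is a version at $z=1$ of Li's
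space of generalized intertwining operators \cite{Li1}; see also \cite{Li3,HL}. Its twisted form,
and the use of vacuum-like vectors for Theorem A, are from \cite{DLXY}. The passage to the roots
of unity is a special case of Gui's correspondence. The dimension formula of Section 5 is a known
consequence of factorization \cite{NT,DGT}. Our proof of it adapts Huang's finite generation
argument \cite{H2} and the connection of \cite{TUY}. Gui and Zhang \cite{GZ} also expand a
degenerating block with coefficients in a module like $\cH(N,W)$, by solving a differential
equation with a regular singularity, and they combine this with convergent sewing. What is new
here is the direct treatment of these steps, in particular the replacement of that analysis by
linear algebra over $\C((q))$.

The paper is arranged as follows. Section 2 fixes the definitions and states the quoted results.
Section 3 constructs $\cH(N,W)$. Section 4 applies it to permutation orbifolds and proves
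Theorem A. Section 5 counts the untwisted blocks, and Section 6 proves Theorems B and C.

\medskip
\noindent\textbf{Notations:} $\Z_+$ denotes the nonnegative integers. Modules and twisted modules
are ordinary unless they are called weak. A binomial $(x+y)^\alpha$ is expanded in nonnegative
powers of $y$.

\section{Basics}

We refer to \cite{FHL,LL,DLM} for vertex operator algebras and their twisted modules. Let $U$ be
a vertex operator algebra with an automorphism $g$ such that $g^\ell=1$, and put
$U^r=\{a\in U\mid ga=e^{2\pi ir/\ell}a\}$. On a weak $g$-twisted module, the powers of $z$ in
$Y(a,z)$ lie in $-r/\ell+\Z$ for $a\in U^r$. We write $a(t)$ for $Y(a,z)$ with $z^{1/\ell}=t$.
Thus
\begin{equation}\label{cov}
(ga)(t)=a(e^{-2\pi i/\ell}t).
\end{equation}

\begin{definition}
Let $X$ be a weak $U$-module and let $N,W$ be weak $g$-twisted $U$-modules. The space
$I_U\binom{W}{X\ N}$ of \emph{intertwining operators} consists of the linear maps
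$w\mapsto\cY(w,z)=\sum_{n\in\C}w_nz^{-n-1}$ from $X$ to $\Hom(N,W)\{z\}$ with three properties.
For $v\in N$ and $c\in\C$, we have $w_{c+n}v=0$ for all large $n\in\Q$. Next,
$\cY(L(-1)w,z)=\frac{d}{dz}\cY(w,z)$. Finally, for $a\in U^r$ the Jacobi identity holds:
\begin{multline*}
x^{-1}\delta\Big(\frac{z_1-z}{x}\Big)Y(a,z_1)\cY(w,z)
-x^{-1}\delta\Big(\frac{z-z_1}{-x}\Big)\cY(w,z)Y(a,z_1)\\
=z^{-1}\Big(\frac{z_1-x}{z}\Big)^{-r/\ell}\delta\Big(\frac{z_1-x}{z}\Big)\cY(Y(a,x)w,z).
\end{multline*}
A \emph{tensor product} $X\boxtimes N$ is a weak $g$-twisted module representing the functor
$W\mapsto I_U\binom{W}{X\ N}$ on the category of weak $g$-twisted modules.
\end{definition}

Take $m\in\Z_+$ with $a_nw=0$ for $n\ge m$. The Jacobi identity for $a$ and $w$ is equivalent to
\begin{gather}
(s^\ell-z)^m\,a(s)\cY(w,z)=(s^\ell-z)^m\,\cY(w,z)a(s),\label{J1}\\
x^m\,\cY(Y(a,x)w,z)=\big((s^\ell-z)^m\,a(s)\cY(w,z)\big)\big|_{s=(z+x)^{1/\ell}}\label{J2}
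\end{gather}
(cf.\ \cite{LTW}). Indeed, multiplying it by $x^m$ and taking $\Res_x$ gives \eqref{J1}. Given
\eqref{J1}, the three-term $\delta$-function identity turns it into \eqref{J2}. With $X=U$ and
$\cY=Y$, this also applies to the Jacobi identity of a module.

We shall use two elementary lemmas. The first is the usual construction of a tensor product
\cite{HL}.

\begin{lemma}\label{exist}
Suppose that every weak $g$-twisted module is a direct sum of copies of $P_1,\dots,P_d$, that
$\Hom_U(P_i,P_j)=\delta_{ij}\C$, and that the numbers $n_i=\dim I_U\binom{P_i}{X\ N}$ are finite.
Then $\bigoplus_iP_i^{\oplus n_i}$ is a tensor product of $X$ and $N$.
\end{lemma}

\begin{proof}
Finitely many matrix coefficients separate the elements of $I_U\binom{P_i}{X\ N}$. Hence the
intertwining operators with target $\bigoplus_iP_i\otimes A_i$ form the space
$\bigoplus_iI_U\binom{P_i}{X\ N}\otimes A_i$, for arbitrary vector spaces $A_i$.
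\end{proof}

\begin{lemma}\label{cancel}
Let the $C_i(t)$ be formal series in $t^{\pm1}$. If a polynomial $\pi(t,y)$ annihilates
$\sum_{i\ge i_0}C_i(t)y^i$, then $\pi(t,0)^{i-i_0+1}$ annihilates $C_i(t)$.
\end{lemma}

\begin{proof}
Take the coefficient of $y^i$ and use induction on $i$.
\end{proof}

We now state the quoted results. Let $V$ be a vertex operator algebra. For $u\in V$, let
$u^j\in V^{\otimes k}$ have $u$ in position $j$ and $\mathbf 1$ elsewhere. The cycle
$\sigma=(12\cdots k)$ sends $u^j$ to $u^{j+1}$. Define numbers $\alpha_n$ by
$\exp(-\sum_{n\ge1}\alpha_nx^{n+1}\frac{d}{dx})x=\frac1k((1+x)^k-1)$, and set
\[
D(t)=\exp\Big(\sum_{n\ge1}\alpha_nt^{-n}L(n)\Big)k^{-L(0)}t^{(1-k)L(0)}.
\]
This is the operator $\Delta_k(t^k)$ of \cite{BDM}. It is an automorphism of the
$\C[t^{\pm1}]$-module $V[t^{\pm1}]$.

\begin{theorem}[\cite{BDM}]\label{BDM}
Each weak $V$-module $W$ carries a unique weak $\sigma$-twisted $V^{\otimes k}$-module structure
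$T_\sigma(W)$ with $u^1(t)=Y_W(D(t)u,t)$, where $t=z^{1/k}$. The functor $T_\sigma$ is an
isomorphism of the categories of weak modules, and it preserves ordinary modules.
\end{theorem}

Since $D(t)\omega\in k^{-2}t^{2-2k}\omega+\C\,t^{-2k}\mathbf 1$, it follows from \eqref{cov} that
the $L(0)$-operator of $T_\sigma(W)$ is $\frac1kL(0)$ plus a constant.

The next result is a case of Huang's change-of-variable formula \cite{H1}. See
\cite[Proposition 2.2]{BDM} for $M=V$ and \cite[Theorem 10.6]{G3} for modules.

\begin{proposition}\label{change}
Let $M$ be a $V$-module and let $p^k=1$. Define the invertible operator $D(p)$ on $M$ using any
value of $\log p$. Then for $u\in V$,
\[
D(p)Y_M(u,x)=Y_M(D(t)u,t-p)D(p),\qquad t=p(1+x)^{1/k}.
\]
\end{proposition}

\begin{proposition}[{\cite[Proposition 4.7.7]{LL}}]\label{vac}
If a vector $\psi$ in a weak $V$-module satisfies $u_n\psi=0$ for all $u\in V$ and $n\ge0$, then
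$u\mapsto u_{-1}\psi$ is a homomorphism of weak $V$-modules.
\end{proposition}

Recall that $V$ is \emph{regular} if all weak $V$-modules are direct sums of irreducible ordinary
ones. It is of \emph{CFT type} if $V=\C\mathbf 1\oplus\bigoplus_{n>0}V_n$.

\begin{proposition}\label{span}
A regular $V$ of CFT type has finitely many irreducible modules \cite{DLM} and is $C_2$-cofinite
\cite{Li2}. Consequently (\cite[Lemma 2.4]{M}, see also \cite{Bu}), there is a finite set
$A\subset V$ of homogeneous vectors such that a module generated by a vector $w$ is spanned by the
vectors $v^{(1)}_{i_1}\cdots v^{(r)}_{i_r}w$ with $v^{(j)}\in A$ and $i_1<\cdots<i_r$.
\end{proposition}

\section{Weak $U$-module $\cH(N,W)$ of local maps}

In this section $U$, $g$ and $\ell$ are as above, and $N,W$ are weak $g$-twisted $U$-modules. We
construct a weak $U$-module that represents the intertwining operators from $N$ to $W$.

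Let $W_\lambda$ be the $L(0)$-eigenspaces of $W$; they need not span $W$. Call a formal sum
$\sum_{\lambda\in\C}w_\lambda$ \emph{truncated} if, for each $c\in\C$, we have $w_{c-n}=0$ for all
large $n\in\Q$. Let $\oW$ be the space of truncated sums with $w_\lambda\in W_\lambda$. The modes
of $U$ act on $\oW$.

Call a series with coefficients in $\Hom(N,\oW)$ \emph{polynomial} if it sends each $v\in N$ to a
truncated sum whose components are Laurent polynomials. In such a series we may replace the
variables by power series with invertible constant terms.

Let $\psi\in\Hom(N,\oW)$. For homogeneous $a$, the coefficient of $t^i$ in $a(t)$ raises weights
by $\wt a+i/\ell$. So in each weight component of $a(t)\psi v$ or $a(s)b(t)\psi v$ the total degree
is bounded above, and the bound tends to $-\infty$ with the weight. Hence \emph{a polynomial
multiple of $a(t)\psi$ or $a(s)b(t)\psi$ is polynomial as soon as it has, on each $v$, only
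finitely many negative powers of each variable.}

\begin{definition}
A map $\psi\in\Hom(N,\oW)$ is \emph{local with} $a\in U$ if for some $m\in\Z_+$,
\begin{equation}\label{loc}
(t^\ell-1)^m\,a(t)\psi=(t^\ell-1)^m\,\psi a(t).
\end{equation}
Let $\cH(N,W)$ be the space of maps that are local with every $a\in U$.
\end{definition}

The series \eqref{loc} is polynomial, because $a(t)v\in N((t))$. Dividing it by $(t^\ell-1)^m$
gives, component by component, a rational function $\langle a(t)\psi\rangle$. Its expansions at
$\infty$ and $0$ are $a(t)\psi$ and $\psi a(t)$. We define
\[
Y_\cH(a,x)\psi=\sum_{n\in\Z}a_n\psi\,x^{-n-1}
=\langle a(t)\psi\rangle\big|_{t=(1+x)^{1/\ell}}\in\Hom(N,\oW)((x)).
\]

\begin{theorem}\label{H}
(1) For any $\psi\in\Hom(N,\oW)$, the vectors with which $\psi$ is local form a vertex subalgebra
of $U$.

(2) $(\cH(N,W),Y_\cH)$ is a weak $U$-module.
\end{theorem}

\begin{proof}
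Clearly $Y_\cH(\mathbf 1,x)\psi=\psi$. Let $\psi$ be local with $a$ and $b$. Choose $m$ so that
\eqref{loc} holds for both, and so that \eqref{J1} and \eqref{J2} hold for the pair $a,b$ on $N$
and $W$. Set
\[
F(s,t)=(s^\ell-t^\ell)^m(s^\ell-1)^m(t^\ell-1)^m\,a(s)b(t)\psi .
\]
Here $a(s)$, $b(t)$ and $\psi$ may be written in any order. Putting $a(s)$ or $b(t)$ last shows
that $F$ is polynomial. By \eqref{J2} and the definition of $Y_\cH$, respectively,
\begin{align}
F\big((t^\ell+x_0)^{1/\ell},t\big)
&=x_0^m(t^\ell-1+x_0)^m(t^\ell-1)^m\,(Y(a,x_0)b)(t)\,\psi,\label{F1}\\
F\big(s,(1+x_2)^{1/\ell}\big)
&=(s^\ell-1-x_2)^m(s^\ell-1)^mx_2^m\,a(s)\big(Y_\cH(b,x_2)\psi\big).\label{F2}
\end{align}
(We may apply \eqref{J2} on $\oW$ because each weight component has finitely many terms of each
total degree, and the substitution is homogeneous.) Both formulas remain true with
$(Y(a,x_0)b)(t)$, respectively $a(s)$, moved to the right end. By Lemma \ref{cancel}, $\psi$ is
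local with each $a_nb$, and each $b_n\psi$ is local with $a$. This proves (1) and shows that the
operators $b_n$ preserve $\cH(N,W)$.

Let $G(x_1,x_2)=F((1+x_1)^{1/\ell},(1+x_2)^{1/\ell})$, a power series in $x_1,x_2$. The
coefficients of \eqref{F1} in $x_0$ and of \eqref{F2} in $x_2$ are identities between rational
functions. Expanding them at $t=(1+x_2)^{1/\ell}$ and $s=(1+x_1)^{1/\ell}$ gives
\begin{align*}
G(x_2+x_0,x_2)&=x_0^m(x_2+x_0)^mx_2^m\,Y_\cH(Y(a,x_0)b,x_2)\psi,\\
G(x_1,x_2)&=(x_1-x_2)^mx_1^mx_2^m\,Y_\cH(a,x_1)Y_\cH(b,x_2)\psi .
\end{align*}
By symmetry, the second formula also holds with the two vertex operators interchanged. Thus
$Y_\cH$ satisfies the untwisted form of \eqref{J1} and \eqref{J2} on $\psi$.
\end{proof}

\begin{proposition}\label{rep}
Let $X$ be a weak $U$-module, and assume that $X$ and $N$ are spanned by $L(0)$-eigenvectors. For
a linear map $\Phi:X\to\Hom(N,\oW)$ put
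\[
\cY_\Phi(w,z)=z^{L(0)}\Phi(z^{-L(0)}w)z^{-L(0)}.
\]
Then $\Phi\mapsto\cY_\Phi$ is an isomorphism $\Hom_U(X,\cH(N,W))\simeq I_U\binom{W}{X\ N}$,
natural in $W$. Moreover, $\cY_\Phi$ is an intertwining operator as soon as it satisfies the Jacobi
identity for all $a$ in a graded $g$-stable subspace that generates $U$.
\end{proposition}

\begin{proof}
The Jacobi identity implies $[L(0),\cY(w,z)]=\cY(L(0)w,z)+z\cY(L(-1)w,z)$. In its presence, the
derivative and truncation properties therefore say exactly that $\cY=\cY_\Phi$ for a unique $\Phi$.

For $\cY=\cY_\Phi$ and homogeneous $a,w$, the power of $z$ in each term of \eqref{J1} and
\eqref{J2} is determined by the weights and the other exponents. So these identities hold if and
only if they hold at $z=1$. There they say that $\Phi(w)$ is local with $a$ and that
$\Phi(Y(a,x)w)=Y_\cH(a,x)\Phi(w)$. This proves the first assertion.

If these conditions hold for generators, then $\Phi(X)\subset\cH(N,W)$ by Theorem \ref{H}(1). A map
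of weak modules that commutes with generators is a homomorphism, and the second assertion follows.
\end{proof}

\section{Permutation orbifolds}

In this section $V$ is any vertex operator algebra, $M_1,\dots,M_k,N$ are $V$-modules, and $W$ is
a weak $V$-module. Put $\bM=M_1\otimes\cdots\otimes M_k$, and let $Y_j(u,x)$ denote the action of
$u\in V$ on the $j$-th factor. We identify the twisted intertwining operators for $\bM$ with
untwisted objects.

Let $p=(p_1,\dots,p_k)$ be a tuple of distinct nonzero complex numbers. Let $\cH_p$ consist of the
$\psi\in\Hom(N,\oW)$ such that, for each $u\in V$, a power of $\prod_j(t-p_j)$ annihilates
$Y(u,t)\psi-\psi Y(u,t)$. As in Section 3, these two series are then the expansions at $\infty$ and
$0$ of a rational function $\langle Y(u,t)\psi\rangle$.

\begin{definition}
The space $B_p=B_p(M_1,\dots,M_k;N,W)$ of \emph{blocks} consists of the linear maps
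$\Phi:\bM\to\cH_p$ such that, for all $u\in V$, $w\in\bM$ and $1\le j\le k$,
\begin{equation}\label{block}
\Phi(Y_j(u,x)w)=\langle Y(u,t)\Phi(w)\rangle\big|_{t=p_j+x}.
\end{equation}
\end{definition}

For $k=1$ and $p_1=1$, this space is $\Hom_V(M_1,\cH(N,W))\simeq I_V\binom{W}{M_1\ N}$.

\begin{theorem}\label{cover}
Let $\sigma=(12\cdots k)$ and $p_j=e^{2\pi i(1-j)/k}$. Then $\cH(T_\sigma(N),T_\sigma(W))=\cH_p$.
Composition with $\mathbf D=D(p_1)\otimes\cdots\otimes D(p_k)$ is an isomorphism
\[
B_p\simeq\Hom_{V^{\otimes k}}(\bM,\cH_p)\simeq
I_{V^{\otimes k}}\binom{T_\sigma(W)}{\bM\ \ T_\sigma(N)}.
\]
\end{theorem}

\begin{proof}
By the formula for $L(0)$ after Theorem \ref{BDM}, the modules $W$ and $T_\sigma(W)$ have the same
space $\oW$. By \eqref{cov}, $u^j(t)=Y(D(p_jt)u,p_jt)$. Now $\prod_j(t-p_j)=t^k-1$, and $D(t)$ is
an automorphism of $V[t^{\pm1}]$. So $\psi$ is local with all the $u^j$ if and only if
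$\psi\in\cH_p$. The $u^j$ generate $V^{\otimes k}$, so Theorem \ref{H}(1) gives the first
assertion. We also obtain
\begin{equation}\label{act}
Y_\cH(u^j,x)\psi=\langle Y(D(t)u,t)\psi\rangle\big|_{t=p_j(1+x)^{1/k}}.
\end{equation}

Let $\Phi:\bM\to\cH_p$ be linear. By Proposition \ref{change}, with the same value of $t$,
\[
\Phi\big(\mathbf D\,Y_j(u,x)w\big)=\Phi\big(Y_j(D(t)u,t-p_j)\,\mathbf Dw\big).
\]
Compare this with \eqref{act} for $\psi=\Phi(\mathbf Dw)$. We see that $\Phi\circ\mathbf D$
commutes with all the $u^j$ if and only if \eqref{block} holds with $u$, $w$, $x$ replaced by
$D(t)u$, $\mathbf Dw$, $t-p_j$. These three replacements are invertible, which gives the first
isomorphism. The second is Proposition \ref{rep}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Keep $p$ as in Theorem \ref{cover}, and apply Proposition \ref{vac} to the factors $2,\dots,k$ in
turn. Restriction to $M\otimes\mathbf 1^{\otimes(k-1)}$ then identifies
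$\Hom_{V^{\otimes k}}(M\otimes V^{\otimes(k-1)},\cH_p)$ with the space of linear maps
$\theta:M\to\cH_p$ such that, for all $u\in V$ and $w\in M$,
\begin{enumerate}
\item[(i)] $Y_\cH(u^j,x)\theta(w)$ has no negative powers of $x$ for $j\ge2$;
\item[(ii)] $\theta(Y_M(u,x)w)=Y_\cH(u^1,x)\theta(w)$.
\end{enumerate}
By \eqref{act}, condition (i) says that the functions $\langle Y(u,t)\theta(w)\rangle$ have no
poles at $p_2,\dots,p_k$. This means that $\theta(M)\subset\cH(N,W)$. By the preceding computation
for $j=1$, condition (ii) then says that $\theta\circ D(1)^{-1}$ is a $V$-homomorphism from $M$ to
$\cH(N,W)$. Proposition \ref{rep} now gives
\[
I_{V^{\otimes k}}\binom{T_\sigma(W)}{M\otimes V^{\otimes(k-1)}\ \ T_\sigma(N)}
\simeq I_V\binom{W}{M\ N}\simeq\Hom_V(M\boxtimes N,W),
\]
naturally in the weak module $W$. Since $T_\sigma$ is an isomorphism of categories,
$T_\sigma(M\boxtimes N)$ represents the left side.
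\end{proof}

\section{Dimensions of the spaces of blocks}

From now on $V$ is regular and of CFT type. All modules in this section, including $W$, are
ordinary, and hence are finite direct sums of irreducible modules. Our goal is the following
result, in which iterated products are bracketed from the left.

\begin{theorem}\label{dim}
Any two $V$-modules have a tensor product, which is ordinary. For every $p$,
\[
\dim B_p(M_1,\dots,M_k;N,W)=\dim\Hom_V(M_1\boxtimes\cdots\boxtimes M_k\boxtimes N,W).
\]
\end{theorem}

We give each module a $\Z_+$-grading $\deg$, in which each irreducible summand starts in degree
$0$. For homogeneous $u$, the mode $u_n$ has degree $\wt u-n-1$. Its transpose $u_n^*$ on the graded
dual $W'$ has the opposite degree. Since $\oW=(W')^*$, a map $\Phi:\bM\to\Hom(N,\oW)$ is a linear
form on $E=W'\otimes\bM\otimes N$.

Let $f(t)$ be a rational function with poles only at $0,p_1,\dots,p_k,\infty$. Write its expansions
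at $\infty$, $0$ and $p_j$ as $\sum f_{\infty,n}t^n$, $\sum f_{0,n}t^n$ and
$\sum f_{j,n}(t-p_j)^n$. Define an operator on $E$ by
\[
u[f]=\sum_nf_{\infty,n}\,u_n^*\big|_{W'}-\sum_nf_{0,n}\,u_n\big|_N
-\sum_{j=1}^k\sum_nf_{j,n}\,u_n\big|_{M_j}.
\]

Then \emph{$\Phi\in B_p$ if and only if $\Phi\circ u[f]=0$ for all $u$ and $f$.} Necessity is the
residue theorem. Conversely, fix $u$ and $w\in\bM$, and let $m$ be large. The functions
$t^n\prod_j(t-p_j)^m$, $n\in\Z$, give $\Phi(w)\in\cH_p$. The functions
$(t-p_j)^n\prod_{i\ne j}(t-p_i)^m$, together with the residue theorem, then give \eqref{block}.

Let $\Lambda_\lambda$ act on $E$ by $\lambda^{\deg}$ on $W'$ and by $\lambda^{-\deg}$ on the other
factors. Comparing degrees gives
\begin{equation}\label{scale}
\Lambda_\lambda\,u[f(t/\lambda)]=\lambda^{1-\wt u}\,u[f]\,\Lambda_\lambda ,
\end{equation}
where the left side is formed with the points $\lambda p_j$. Hence $B_p\simeq B_{\lambda p}$, and
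we may assume that $p_k=1$.

We now move the points. Put $c_j=p_j-1$ and $z_j=1+qc_j$, so that $c_k=0$. Consider the rings
\[
R_0=\C[q,z_1^{-1},\dots,z_k^{-1}]\subset\C[[q]],\qquad
R=R_0[q^{-1}]\subset K=\C((q)),
\]
and let $\cO=R[t^{\pm1},(t-z_1)^{-1},\dots,(t-z_k)^{-1}]$. The $z_j$ and their differences are
units of $R$. So for $f\in\cO$ the operator $u[f]$, formed with the points $z_j$, acts on
$R\otimes E$. Let $Q$ be the quotient of $R\otimes E$ by the images of all these operators. Then
$B_p$ is the dual of $Q/(q-1)Q$.

\begin{lemma}\label{fg}
(1) $Q$ is a finitely generated $R$-module.

(2) For each $w\in\bM$, the image of $W'\otimes w\otimes N$ in $Q$ lies in a finitely generated
$R_0$-module.
\end{lemma}

\begin{proof}
Let $h$ bound the weights of the set $A$ in Proposition \ref{span}. For any $m$, only finitely many
of the spanning vectors there are nonzero and have $i_1>-m$. So in any module, every homogeneous
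vector of large degree is a sum of vectors $u_{-n}v$ of the same degree with $\wt u\le h$ and
$n\ge m$.

On the contragredient module $W'$, the mode $u_{-n}$ is a combination of the operators
$(L(1)^iu)^*_{n-2+2\wt u-i}$ with $0\le i\le\wt u$. Hence the same statement holds for $W'$ with
$u_n^*$ in place of $u_{-n}$.

For (1), put $\pi=1$. For (2), put $\pi=\prod_j(t-z_j)^e$, with $e$ so large that $u_n$ kills $w$
in each factor $M_j$ whenever $\wt u\le h$ and $n\ge e$. In case (2), the terms of $u[f]$ acting on
$\bM$ then kill $w$ for all $f\in\pi\,\C[t^{\pm1}]$. Let $d$ be the degree of $\pi$ in $t$, and
take $\wt u\le h$ and $n\ge m=d+2h+2$. For
\[
f=\pi t^{n-d},\qquad f=\pi t^{-n},\qquad\text{and, in case (1),}\quad f=(t-z_j)^{-n},
\]
the term of highest degree in $u[f]$ is, respectively,
\[
u_n^*\big|_{W'},\qquad-\pi(0)\,u_{-n}\big|_N,\qquad-u_{-n}\big|_{M_j}.
\]
Indeed, these terms have degree greater than $h$, while the other factors receive only operators
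$u_i$ with $i\ge0$ or $u_i^*$ with $i<0$, which have degree at most $h$. Note that $\pi(0)$ is a
unit of $R_0$, and that in case (2) all coefficients lie in $R_0$.

A tensor of large degree has a factor of large degree. It is therefore congruent in $Q$ to a
combination of tensors of smaller degree. In case (2), the coefficients lie in $R_0$ and the factor
$w$ is unchanged. Since each degree is finite dimensional, both assertions follow.
\end{proof}

In particular, all the spaces $B_p$ are finite dimensional. Taking $k=1$ shows that the fusion
rules of $V$ are finite. By Lemma \ref{exist}, tensor products of $V$-modules exist and are
ordinary. Moreover, the weak module
\[
H=\cH(N,W)
\]
is a direct sum of irreducible modules with finite multiplicities, by regularity and
Proposition \ref{rep}. Thus $H$ is ordinary.

\begin{lemma}\label{free}
$Q$ is a free $R$-module. Hence $\dim B_p=\dim_K\Hom_R(Q,K)$.
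\end{lemma}

\begin{proof}
Let $\nabla=\partial_q+\sum_jc_jL(-1)|_{M_j}$. From $[L(-1),u_n]=-nu_{n-1}$ we get
$[\nabla,u[f]]=u[\partial_qf]$, so $\nabla$ acts on $Q$. By the Leibniz rule it preserves the
torsion submodule. Let $\rho\ne0$ generate the annihilator of that submodule in the principal ideal
domain $R$. For a torsion element $\xi$, we have $\rho'\xi=\nabla(\rho\xi)-\rho\nabla\xi=0$. So
$\rho$ divides $\rho'$ in $R$, which forces $\rho$ to be a unit. Thus $Q$ is finitely generated and
torsion free.
\end{proof}

\begin{lemma}\label{collide}
Let $k\ge2$ and $c=(c_1,\dots,c_{k-1})$. Then
\[
\Hom_R(Q,K)\simeq K\otimes B_c(M_1,\dots,M_{k-1};M_k,H).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{fg}(2), an element of $\Hom_R(Q,K)$ is a linear map $\Phi:\bM\to\Hom(N,\oW)((q))$.
Fix $u$ and $w$, and let $e$ be large. The relations for $f=t^n\prod_j(t-z_j)^e$, $n\in\Z$, show
that $\prod_j(t-z_j)^e$ annihilates $Y(u,t)\Phi(w)-\Phi(w)Y(u,t)$. At $q=0$ this polynomial is a
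power of $t-1$. By Lemma \ref{cancel}, $\Phi(w)\in H((q))$.

Now let $\Phi:\bM\to H((q))$ be any linear map. Expand $f\in\cO$ in powers of $q$, with
coefficients in $\C[t^{\pm1},(t-1)^{-1}]$, and apply the residue theorem to each coefficient. The
relation $\Phi\circ u[f]=0$ becomes
\begin{equation}\label{ward}
\Res_xf(1+x)Y_\cH(u,x)\Phi(w)=\sum_{j=1}^k\Phi\big(\Res_xf(z_j+x)Y_j(u,x)w\big),
\end{equation}
with $f$ expanded in powers of $q$ on the left.

By partial fractions, $\cO$ is spanned over $R$ by the powers $t^{-n}$ and the functions
$\gamma((t-1)/q)$, where $\gamma$ is a rational function over $\C$ with poles only at
$c_1,\dots,c_{k-1},0,\infty$. The relations \eqref{ward} for the $t^{-n}$ follow from those for the
$(t-1)^i$. Indeed, $t^{-n}=\sum_{i\ge0}\binom{-n}{i}(t-1)^i$, and on both sides of \eqref{ward}
this expansion converges $q$-adically, term by term, to the value for $t^{-n}$.

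It remains to take $f(t)=\gamma((t-1)/q)$. Then $f(1+x)=\gamma(x/q)$, and its expansion in powers
of $q$ is its expansion at $x=\infty$. Regard $\Phi$ as a $K$-valued form on $H'\otimes\bM$. Then
\eqref{ward} says that $\Phi\circ u[\gamma(x/q)]=0$, where the operator is formed with $H'$ at
$\infty$, with $M_k$ at $0$, and with $M_j$ at $qc_j$ for $j<k$. By \eqref{scale}, this means that
$\Phi=\Psi\circ\Lambda_q$ for a $K$-valued form $\Psi$ killed by all the operators $u[\gamma]$
belonging to $c$. Since $B_c$ is finite dimensional, these $\Psi$ make up $K\otimes B_c$.

Conversely, for each $\Psi\in K\otimes B_c$ the map $\Psi\circ\Lambda_q$ does take $\bM$ into
$H((q))$, because $\Lambda_q$ multiplies the component of degree $d$ in $H$ by $q^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
For $k=1$ we have $B_p\simeq I_V\binom{W}{M_1\ N}\simeq\Hom_V(M_1\boxtimes N,W)$. For $k\ge2$, put
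$X=M_1\boxtimes\cdots\boxtimes M_k$. By Lemmas \ref{free} and \ref{collide}, induction on $k$, and
Proposition \ref{rep},
\[
\dim B_p=\dim B_c(M_1,\dots,M_{k-1};M_k,H)=\dim\Hom_V(X,H)=\dim\Hom_V(X\boxtimes N,W).\qedhere
\]
\end{proof}

\begin{remark}\label{sym}
Permuting the $p_j$ together with the $M_j$ does not change $B_p$. Take $N=V$ and recall that
$X\boxtimes V\simeq X$ by skew-symmetry. Theorem \ref{dim} then shows that
$M_1\boxtimes\cdots\boxtimes M_k$ does not depend, up to isomorphism, on the order of the factors.
The cases $k=2,3$ give commutativity and associativity of $\boxtimes$ on isomorphism classes. So
the iterated products in Theorems B and C are unambiguous.
\end{remark}

\section{Tensor products with permutation twisted modules}

We now combine Sections 4 and 5. First note that, for an automorphism $\mu$, the intertwining
operators of types $\binom{W}{X\ N}$ and $\binom{W^\mu}{X^\mu\ N^\mu}$ are the same linear maps.
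Hence
\begin{equation}\label{conj}
X^\mu\boxtimes N^\mu\simeq(X\boxtimes N)^\mu
\end{equation}
whenever the right side exists.

\begin{proof}[Proof of Theorem B]
Let $\sigma=(12\cdots k)$. By Theorem \ref{BDM} and regularity, every weak $\sigma$-twisted module
is a direct sum of modules $T_\sigma(P)$ with $P$ irreducible. By Theorems \ref{cover} and
\ref{dim},
\begin{equation}\label{rule}
\dim I_{V^{\otimes k}}\binom{T_\sigma(P)}{M_1\otimes\cdots\otimes M_k\ \ T_\sigma(N)}
=\dim\Hom_V(M_1\boxtimes\cdots\boxtimes M_k\boxtimes N,P).
\end{equation}
Lemma \ref{exist} gives the result. For any other $k$-cycle, use \eqref{conj} and
Remark \ref{sym}, noting that $\mu$ only reorders the factors of $M_1\otimes\cdots\otimes M_k$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By \eqref{conj} it suffices to prove the first formula. Write
$V^{\otimes k}=U_1\otimes\cdots\otimes U_s$ with $U_i=V^{\otimes k_i}$, and correspondingly
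$\bM=X_1\otimes\cdots\otimes X_s$.

On a weak $\sigma_\kappa$-twisted module $S$, the actions of the different $U_i$ commute, by
\eqref{J1} with $m=0$. Since $S$ is completely reducible over $U_1$,
\[
S=\bigoplus_PT_{\sigma_1}(P)\otimes\Hom_{U_1}(T_{\sigma_1}(P),S),
\]
where $P$ runs through the irreducible $V$-modules. Each space of homomorphisms here is a weak
twisted $U_2\otimes\cdots\otimes U_s$-module, because a homomorphism is determined by its value on
one nonzero vector. By induction, $S$ is a direct sum of modules
$T_{\sigma_\kappa}(P_1,\dots,P_s)$ with all $P_i$ irreducible. By Schur's lemma, these modules
satisfy the condition on homomorphisms in Lemma \ref{exist}.

Consider the intertwining operators for $\bM$ from $T_{\sigma_\kappa}(N_1,\dots,N_s)$ to
$T_{\sigma_\kappa}(P_1,\dots,P_s)$. Here a map $\Phi$ as in Proposition \ref{rep} is a linear form
on $E_1\otimes\cdots\otimes E_s$, where $E_i=P_i'\otimes X_i\otimes N_i$. Let $I_i\subset E_i^*$ be
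the space of forms that give intertwining operators for $U_i$.

By the last assertion of Proposition \ref{rep}, it is enough to impose the Jacobi identity for each
$U_i$ separately. Fixing homogeneous vectors in the other factors only contributes a power of $z$,
which does not affect that identity. So $\cY_\Phi$ is an intertwining operator if and only if, for
each $i$, the form $\Phi$ lies in $I_i$ as a function of its $i$-th argument. The $I_i$ are finite
dimensional, so these forms make up $I_1\otimes\cdots\otimes I_s$. By \eqref{rule}, this space has
dimension
\[
\prod_{i=1}^s\dim\Hom_V(M^{[i]}\boxtimes N_i,P_i).
\]
This is the multiplicity of $T_{\sigma_\kappa}(P_1,\dots,P_s)$ in
$T_{\sigma_\kappa}(M^{[1]}\boxtimes N_1,\dots,M^{[s]}\boxtimes N_s)$, and Lemma \ref{exist}
completes the proof.
\end{proof}

\end{document}
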